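\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Dual complexes of hypersurface singularities]{A note on the
homotopy types of dual complexes of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
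By a theorem of Stepanov, the dual complex of an isolated
hypersurface singularity of dimension $n\geq 3$ is simply connected.
Its dimension is at most $n-1$, and its reduced rational homology is
known to be concentrated in degree $n-1$. We show that, up to spheres
of the top dimension, there are no other restrictions. If a finite
complex $K$ has these three properties, then for every sufficiently
large $r$ the wedge of $K$ and $r$ spheres $S^{n-1}$ is homotopy
equivalent to the dual complex of an isolated singularity of a
hypersurface in $\CC^{n+1}$. This determines all possible
$(n-2)$-types of such dual complexes and, for each of them, leaves at
most finitely many homotopy types undecided.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex algebraic variety of dimension $n$ with a single
singular point $o$. Let $\pi\colon Y\to X$ be a good resolution, that
is, a resolution which is an isomorphism outside $o$ and for which
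$Z=\pi^{-1}(o)$ is a divisor with simple normal crossings. The
irreducible components of the intersections of components of $Z$ are
called the \emph{strata} of $Z$. The dual complex $\Gamma(Z)$ has one
$k$-simplex for each stratum of codimension $k+1$ in $Y$, and the
simplexes are glued according to the inclusions of strata. Its
homotopy type is an invariant of $o\in X$ (\cite{Stepanov1},
\cite{Thuillier}), so we speak of the dual complex of the singularity.

D.~A. Stepanov proved in \cite{Stepanov2} that
$H^{n-1}(\Gamma(Z),\CC)=0$ for a rational singularity, and that
$\Gamma(Z)$ is simply connected for a hypersurface singularity of
dimension $n\geq 3$. The first theorem has since been strengthened and
given a converse. The dual complex of a rational singularity is
$\QQ$-acyclic (\cite{ABW}, \cite{Payne}), and J.~Koll\'ar, extending
his work with M.~Kapovich, realized every finite $\QQ$-acyclic complex
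in this way (\cite{KK}, \cite{Kollar1}, \cite{Kollar2}). For log
terminal singularities, and so for rational hypersurface singularities
of any dimension, the dual complex is contractible (\cite{dFKX}; see
\cite{Burke} for a recent generalization).

For arbitrary isolated hypersurface singularities one more restriction
is known. As for all isolated Cohen--Macaulay singularities,
$H_i(\Gamma(Z),\QQ)=0$ for $0<i<n-1$ (see \cite{Payne}). The link of
the singularity is $(n-2)$-connected, so one might expect $\Gamma(Z)$
to be a wedge of spheres. S.~Payne proved this for normal
singularities that are general with respect to their Newton polyhedra,
and he raised the problem of finding the homotopy types that occur for
isolated Cohen--Macaulay singularities (\cite{Payne}).

In this paper we prove a converse to Stepanov's theorem on
hypersurface singularities. Let $n\geq 3$, and let $K$ be any finite
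simply connected complex of dimension at most $n-1$ with
$H_i(K,\QQ)=0$ for $0<i<n-1$. We show that, for all sufficiently large
$r$, there is a hypersurface in $\CC^{n+1}$ with an isolated singular
point such that
$$\Gamma(Z)\simeq K\vee\bigvee_{r}S^{n-1}$$
(Theorem~\ref{T:main}). Hence the $(n-2)$-types of the dual complexes
are exactly the simply connected $(n-2)$-types with finite homotopy
groups (Corollary~\ref{C:types}). Among the complexes that satisfy the
known restrictions and have a given $(n-2)$-type, all but finitely many
occur (Corollary~\ref{C:finite}). We do not find the least possible
$r$, and we do not know whether $r=0$ can always be achieved.

The proof has three parts. In Section~\ref{S:groups} we approximate
$K$ by the orbit space of the classifying space for a family of
subgroups of a finite group $G$. This rests on a theorem of G.~Ellis
\cite{Ellis} and is a finite analogue of a theorem of I.~Leary and
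B.~Nucinkis \cite{LN}. In Section~\ref{S:berk} we pass from an
arbitrarily singular hypersurface in $\Aff^n$ to an isolated
singularity in $\Aff^{n+1}$ by adding general terms of higher order,
as is done for superisolated singularities (\cite{Luengo}). Here we
use Berkovich spaces over the trivially valued field $\CC$, following
\cite{Thuillier}, and a theorem from \cite{dFKX}. The main step is
Section~\ref{S:norm}, where the orbit space is realized by a single
equation. We make $G$ a Galois group over $\CC(t)$ and iterate a norm
form. This is an algebraic counterpart of Milnor's join construction
\cite{Milnor}.

\section{Hypersurface singularities}\label{S:main}
We begin with a name for the known restrictions.
\begin{definition}
A finite CW-complex $K$ is \emph{$n$-admissible} if it is simply
connected, $\dim K\leq n-1$, and $H_i(K,\QQ)=0$ for $0<i<n-1$.
\end{definition}

Thus the dual complex of an isolated hypersurface singularity of
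dimension $n\geq 3$ is $n$-admissible.

Unless coefficients are indicated, homology is integral, and
cohomology is \v{C}ech cohomology with coefficients in a field.
Statements about cohomology are meant for all fields. A map is an
\emph{$m$-equivalence} if it induces isomorphisms on $H^i$ for $i<m$
and an injection on $H^m$. For simply connected CW-complexes with
finitely generated homology groups this means that the map is
$m$-connected. The \emph{$m$-type} of a complex is the $m$-th stage of
its Postnikov tower, and $b_i$ is the $i$-th Betti number.

\begin{theorem}\label{T:main}
Let $n\geq 3$, and let $K$ be an $n$-admissible complex. Then for
every sufficiently large $r$ there is an algebraic hypersurface
$X\subset\CC^{n+1}$ with a single singular point $o$ such that the
exceptional divisor $Z$ of a good resolution of $X$ satisfies
$$\Gamma(Z)\simeq K\vee\bigvee_{r}S^{n-1}\,.$$
\end{theorem}
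\begin{proof}
Put $d=n-1$, and let $B$ be the $(d-1)$-type of $K$. By Serre's
theorem, its homotopy groups are finite. Lemma~\ref{L:groups} below
gives a pair of orbit spaces $B_{\cF'}\subset B_{\cF}$ of a finite
group, where $B_{\cF'}$ is $d$-connected, and a $d$-connected map
$B_{\cF}\to B$. This map is null-homotopic on $B_{\cF'}$, so it
induces a $d$-equivalence $B_{\cF}/B_{\cF'}\to B$.

By Lemma~\ref{L:affine}, there is a hypersurface $T\subset\Aff^n$ with
a $d$-equivalence $|T|^+\to B_{\cF}/B_{\cF'}$. Here $|T|^+$ is the
one-point compactification of the Berkovich space of $T$. By
Lemma~\ref{L:isolated}, for every $e\geq 1$ there is a hypersurface in
$\CC^{n+1}$ with a single singular point whose dual complex $\Gamma_e$
has a $d$-equivalence $\Gamma_e\to|T|^+$, and $b_d(\Gamma_e)-e$ does
not depend on $e$.

The complex $\Gamma_e$ is simply connected by
\cite[Theorem~3.1]{Stepanov2}. Therefore the composite map
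$\Gamma_e\to B$ is $d$-connected. Since $b_d(\Gamma_e)$ takes all
sufficiently large values, the theorem follows from the next lemma.
\end{proof}

The lemma is a variant of J.~H.~C. Whitehead's stabilization theorem
\cite{Whitehead}.
\begin{lemma}\label{L:stable}
Let $K$ be a finite simply connected complex of dimension at most $d$,
$d\geq 2$, and let $B$ be its $(d-1)$-type. There is a number $\beta$
with the following property. If $\Gamma$ is a finite complex of
dimension at most $d$ with a $d$-connected map to $B$, and
$b_d(\Gamma)\geq\beta$, then $\Gamma\simeq K\vee\bigvee_r S^d$, where
$r=b_d(\Gamma)-b_d(K)$.
\end{lemma}
\begin{proof}
Let $H_d(B)$ be generated by $\beta_1$ elements and $\pi_d(K)$ by
$\beta_2$ elements, and put $\beta=\beta_1+\beta_2$. By the relative
Hurewicz theorem, the sequence
$$\pi_d(\Gamma)\overset{h}{\to}H_d(\Gamma)\to H_d(B)\to 0$$
is exact. The group $H_d(\Gamma)$ is free of rank at least $\beta$. By
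the elementary divisor theorem, there are
$\alpha_1,\dots,\alpha_{\beta_2}\in\pi_d(\Gamma)$ such that the classes
$h(\alpha_i)$ are part of a basis of $H_d(\Gamma)$, and hence of the
group of cellular $d$-chains.

Since $K\to B$ is $d$-connected, the map $\Gamma\to B$ lifts up to
homotopy to $\varphi\colon\Gamma\to K$. Altering $\varphi$ on the
$d$-cells by a cochain $c\in C^d(\Gamma,\pi_d(K))$ adds
$c(h(\alpha_i))$ to $\varphi_*(\alpha_i)$ and does not change the maps
on lower homotopy groups. So we can make the elements
$\varphi_*(\alpha_i)$ generate $\pi_d(K)$. Then $\varphi$ is
$d$-connected, and it has a homotopy section $K\to\Gamma$ because
$\dim K\leq d$. The kernel of $H_d(\Gamma)\to H_d(K)$ is free of rank
$r$ and, again by the relative Hurewicz theorem, consists of spherical
classes. A basis of this kernel and the section give a homology
equivalence $K\vee\bigvee_r S^d\to\Gamma$ of simply connected
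complexes.
\end{proof}

\section{Finite groups}\label{S:groups}
A \emph{family} in a finite group $G$ is a nonempty set $\cF$ of
subgroups closed under conjugation and passage to subgroups. Its
classifying space $E\cF$ is a $G$-CW-complex in which the fixed set of
a subgroup $H$ is contractible for $H\in\cF$ and empty otherwise. It is
unique up to $G$-homotopy equivalence. If a $G$-CW-complex has all its
stabilizers in $\cF$, then any $G$-map from an invariant subcomplex to
$E\cF$ extends to the whole complex (see \cite{Luck}). For $H\in\cF$
the space $E\cF/H$ is contractible. We write $B_{\cF}=E\cF/G$.

For a nonempty set $S$, let $\Delta(S)$ be the contractible simplicial
set $p\mapsto S^{p+1}$. Unless stated otherwise, we take for $E\cF$ the
realization of $\Delta(S_{\cF})$, where
$S_{\cF}=\bigsqcup_{H\in\cF}G/H$. It has finite skeleta, and
$E\cF'\subset E\cF$ if $\cF'\subset\cF$.

\begin{lemma}\label{L:groups}
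Let $d\geq 2$, and let $B$ be a simply connected CW-complex whose
homotopy groups are finite and vanish in degrees $\geq d$. Then there
are a finite group $G$ and families $\cF'\subset\cF$ in $G$ such that
$G$ is generated by the members of $\cF'$, the space $B_{\cF'}$ is
$d$-connected, and there is a $d$-connected map $B_{\cF}\to B$.
\end{lemma}
\begin{proof}
Ellis \cite{Ellis} proved that a connected complex with finitely many
nontrivial homotopy groups, all of them finite, is homotopy equivalent
to the classifying space of a simplicial group which is finite in each
degree. So $B\simeq B\bG$ for such a simplicial group $\bG$, and $\bG$
is connected since $\pi_1(B)=0$.

Put $m=d+1$, $M=m(m+1)$ and $\Omega=\{0,\dots,M\}$. For a nonempty
$I\subset\Omega$, let $G_I$ be the group of simplicial maps from the
face $\Delta^I$ of the simplex $\Delta^\Omega$ to $\bG$. The
restriction $G_\Omega\to G_I$, $g\mapsto g|_I$, is surjective. Call a
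subset $J\subset\Omega$ \emph{small} if it has at most $m$ elements;
the empty set is allowed. For small $J$ put
$$H_J=\ker(G_\Omega\to G_{\Omega\setminus J})\,.$$
Let $\cF(\bG)$ be the family of all subgroups of the groups $H_J$.

\begin{lemma}\label{L:fragment}
For any connected simplicial group $\bG$ which is finite in each
degree, the group $G_\Omega$ is generated by the subgroups $H_J$, and
$B_{\cF(\bG)}$ has the same $(m-1)$-type as $B\bG$.
\end{lemma}
\begin{proof}
We first introduce coordinates on $G_\Omega$. Fix a nonempty
$I\subset\Omega$, and let $\rho,\sigma$ denote subsets of
$\Omega\setminus I$. Let $L_\rho\subset G_{I\cup\rho}$ consist of the
elements that are trivial on $I\cup\sigma$ for all
$\sigma\subsetneq\rho$. In particular, $L_\varnothing=G_I$. Every
$a\in L_\rho$ has an extension $\tilde a\in G_\Omega$ which is trivial
on $I\cup\sigma$ for all $\sigma\not\supset\rho$. Indeed, these
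conditions are compatible, they prescribe $\tilde a$ on a union of
faces with a common vertex, and $\bG$ is a Kan complex. Fix such
extensions, with $\tilde 1=1$.

Order the sets $\rho$ linearly, so that each comes after its proper
subsets. The equality $g=\prod_\rho\tilde a_\rho$, with
$a_\rho\in L_\rho$, is equivalent to the system
$$g|_{I\cup\sigma}=\Bigl(\prod_{\rho\subsetneq\sigma}
\tilde a_\rho|_{I\cup\sigma}\Bigr)a_\sigma\,,\qquad
\sigma\subset\Omega\setminus I\,.$$
For a given $g$ it determines the $a_\sigma$ recursively, and
$a_\sigma$ lies in $L_\sigma$ by the equations for the proper subsets
of $\sigma$. We obtain a bijection of sets
\begin{equation}\label{E:coord}
G_\Omega\cong\prod_{\rho\subset\Omega\setminus I}L_\rho\,,
\end{equation}
under which $g|_{I\cup\sigma}$ and $(a_\rho)_{\rho\subset\sigma}$
determine each other.

If $w\in\rho$, then $\tilde a_\rho\in H_{\{w\}}$. Hence the kernel of
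$G_\Omega\to G_I$ lies in the subgroup generated by the $H_J$. Since
$\bG$ is connected, for every $g\in G_\Omega$ there is $h\in G_\Omega$
with $h|_{\{0\}}=g|_{\{0\}}$ and $h|_{\{1\}}=1$. So $G_\Omega$ is the
product of the kernels for $I=\{0\}$ and $I=\{1\}$, which proves the
first assertion. It follows from \cite{Armstrong} that $B_{\cF(\bG)}$
is simply connected, being the quotient of a contractible complex by a
group generated by elements with fixed points.

Write $H_{J_0\dots J_p}=H_{J_0}\cap\dots\cap H_{J_p}$; this is a normal
subgroup. Consider the bisimplicial set
$$(p,q)\mapsto\bigsqcup_{J_0,\dots,J_p\text{ small}}
(G_\Omega/H_{J_0\dots J_p})^{q+1}\,,$$
which for each $p$ is a disjoint union of the simplicial sets
$\Delta(G_\Omega/H_{J_0\dots J_p})$. The fixed set of a subgroup $H$
is homotopy equivalent to $\Delta(\{J:H\subset H_J\})$, or is empty if
there is no such $J$. So this is a model of $E\cF(\bG)$. Its orbit
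space $P\simeq B_{\cF(\bG)}$ is the realization of the simplicial space
$$p\mapsto\bigsqcup_{J_0,\dots,J_p\text{ small}}
B(G_\Omega/H_{J_0\dots J_p})\,.$$
For a nonempty $I\subset\Omega$, let $P_I\subset P$ be the part where
all the $J_i$ are disjoint from $I$. Restriction to $I$ gives a map
$P_I\to BG_I$, natural in $I$. We claim that
\begin{equation}\label{E:claim}
H_i(BG_I,P_I)=0\quad\text{for }i\leq m\,.
\end{equation}

Fix the degree $q$ in the bar construction. It is enough to show that
every fiber of the map from the simplicial set
$p\mapsto\bigsqcup(G_\Omega/H_{J_0\dots J_p})^q$ to the discrete set
$G_I^q$ has $\rH_i=0$ for $i<m$. Here the $J_i$ run through the set
$\mathcal{J}$ of small subsets of $\Omega\setminus I$. By
\eqref{E:coord}, such a fiber is the simplicial set
$$p\mapsto\bigsqcup_{J_0,\dots,J_p\in\mathcal{J}}\ \prod_\rho
L_\rho^q\,,$$
where the product is over the nonempty $\rho$ disjoint from at least
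one $J_i$, and the face maps are projections. Decompose
$\ZZ[L_\rho^q]=\ZZ\cdot 1\oplus A_\rho$, where $A_\rho$ is the
augmentation ideal. A projection that forgets the factor $\rho$ kills
$A_\rho$. Therefore the chain complex of the fiber is
$$\bigoplus_{R}\Bigl(\bigotimes_{\rho\in R}A_\rho\Bigr)\otimes
C_*\Bigl(\Delta(\mathcal{J}),\,
\bigcup_{\rho\in R}\Delta(\mathcal{J}_\rho)\Bigr)\,,$$
where $R$ runs through all sets of nonempty subsets $\rho$, and
$\mathcal{J}_\rho=\{J\in\mathcal{J}:J\cap\rho\neq\varnothing\}$. The
summand $R=\varnothing$ has the homology of a point. Let
$R\neq\varnothing$. Every nonempty intersection of the complexes
$\Delta(\mathcal{J}_\rho)$ is contractible. Any $m$ or fewer of them do
intersect, because $m$ nonempty sets can be met by one small set. By
the nerve theorem their union is $(m-2)$-connected. So the summand has
no homology in degrees $<m$, and \eqref{E:claim} is proved.

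Put $P'=\bigcup_{w\in\Omega}P_{\{w\}}$. Since
$P_I=\bigcap_{w\in I}P_{\{w\}}$, we have maps
$$P'\simeq\hocolim_I P_I\to\hocolim_I BG_I\to B\bG\,.$$
The last one is $M$-connected. Indeed, for any simplicial space the
homotopy colimit over the nonempty subsets of $\{0,\dots,M\}$ is
equivalent to the $M$-th stage of the skeletal filtration of the
realization; this is the cofinality theorem of \cite[\S 6]{Sinha} and
\cite[Lemma~1.2.4.17]{Lurie}. Together with \eqref{E:claim} this gives
$H_i(B\bG,P')=0$ for $i\leq m$.

On the other hand, $m+1$ small sets never cover $\Omega$. So $P'$
contains all the terms of $P$ with $p\leq m$, and the inclusion
$P'\subset P$ is $m$-connected. In particular, $P'$ is simply
connected. Hence the map $P'\to B\bG$ is $m$-connected too.
\end{proof}

We can now finish the proof of Lemma~\ref{L:groups}. Let $\bG'$ be the
simplicial group of paths $\Delta^1\to\bG$ starting at the identity.
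It is contractible and finite in each degree. The endpoint homomorphism
$\bG'\to\bG$ is a fibration over a connected base, so it is surjective.
Put $G=G'_\Omega$ and $\cF'=\cF(\bG')$. Let $\cF$ consist of the
subgroups of $G$ whose image in $G_\Omega$ belongs to $\cF(\bG)$. Then
$\cF'\subset\cF$. The space $E\cF(\bG)$, with the induced action of
$G$, is a model of $E\cF$, so $B_{\cF}\simeq B_{\cF(\bG)}$. By
Lemma~\ref{L:fragment}, the group $G$ is generated by the members of
$\cF'$, the $d$-type of $B_{\cF'}$ is a point, and the $d$-type of
$B_{\cF}$ is $B$.
\end{proof}

\section{Berkovich spaces}\label{S:berk}
For a quasiprojective $\CC$-scheme $Y$, let $|Y|$ be its Berkovich
space with respect to the trivial absolute value on $\CC$. A point of
$|Y|$ is a scheme point of $Y$, called its support, together with a
real valuation of the residue field that is trivial on $\CC$. We need
only the following standard facts (see \cite{Berkovich},
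\cite{Thuillier}).
\begin{itemize}
\item The space $|Y|$ is locally compact and Hausdorff, and compact if
$Y$ is projective. It is functorial in $Y$ and depends only on
$Y_{\mathrm{red}}$. Open and closed subschemes give open and closed
subspaces.
\item If a finite group $H$ acts on $Y$, then $|Y/H|=|Y|/H$.
\item If $Y$ is smooth, projective and connected, then $|Y|$ is
contractible.
\end{itemize}
If $Y'$ is closed in a projective scheme $Y$, then
$H^*(|Y|,|Y'|)=H_c^*(|Y\setminus Y'|)$. In particular, this group
depends only on $Y\setminus Y'$.

\begin{lemma}\label{L:dual}
Let $\mu\colon V'\to V$ be a morphism of projective varieties which is
an isomorphism outside a closed subset $X\subset V$. Assume that $|V|$
is acyclic, $V'$ is smooth and connected, and $Z=\mu^{-1}(X)$ is a
divisor with simple normal crossings. Then there is a map
$\Gamma(Z)\to|X|$ inducing an isomorphism in cohomology.
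\end{lemma}
\begin{proof}
The barycentric subdivision of $\Gamma(Z)$ is the order complex of the
set of strata. For a stratum $S$, let $\Gamma_S$ be the order complex
of the set of strata contained in $S$. It is the cone over the union of
the $\Gamma_{S'}$ with $S'\subsetneq S$. Since $|S|$ is contractible,
induction on $\dim S$ gives a map $\Gamma(Z)\to|Z|$ sending each
$\Gamma_S$ into $|S|$. It is an isomorphism in cohomology by the
Mayer--Vietoris spectral sequences of the coverings $\{\Gamma_{Z_i}\}$
and $\{|Z_i|\}$, where $Z_i$ are the components of $Z$. The map
$|Z|\to|X|$ is an isomorphism in cohomology by the exact sequences of
the pairs $(|V'|,|Z|)$ and $(|V|,|X|)$.
\end{proof}

\begin{lemma}\label{L:general}
Let $V$ be a smooth connected projective variety of positive dimension,
$D=\{y=0\}$ a reduced divisor with simple normal crossings on $V$, and
$g$ a section of an ample line bundle $\mathcal{L}$ which does not
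vanish identically on any stratum of $D$. Let $q$ be a general element
of a subspace of $H^0(V,\mathcal{L}(-D))$ without base points. Then
$X=\{g+yq=0\}$ is nonempty and smooth outside $D$. If $\dim V\geq 2$,
then $X$ is irreducible and $|X|$ is acyclic.
\end{lemma}
\begin{proof}
The ample divisor $X$ is a general member of a linear system with the
base ideal $\mathfrak{b}=(g,y)$. This gives the first assertion. The
zero set of $\mathfrak{b}$ has codimension at least $2$ and contains no
stratum of $D$. Take a projective log resolution $\mu\colon V'\to V$ of
$\mathfrak{b}$ which is an isomorphism outside this set. By Bertini's
theorem $\mu^*X=X'+\sum a_iE_i$, where $X'$ is smooth, the $E_i$ are
the exceptional divisors, $a_i=\ord_{E_i}\mathfrak{b}$, and
$X'+\sum E_i$ has simple normal crossings.

The log canonical centers of $(V,D)$ are the strata of $D$, and
$\mu(E_i)$ is not one of them. Hence
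$$a_i\leq\ord_{E_i}y<1+\ord_{E_i}K_{V'/V}\,.$$
Thus the pair $(V,X)$ is purely log terminal, and $X$ is normal
(\cite[Proposition~5.51]{KM}). If $\dim V\geq 2$, then $X$ is
connected, hence irreducible.

By \cite[Theorem~3]{dFKX}, for a dlt pair $(V,\Delta)$ and a projective
resolution in which the preimage of $\lfloor\Delta\rfloor$ is a divisor
with simple normal crossings, this divisor and $\lfloor\Delta\rfloor$
have homotopy equivalent dual complexes. For $\Delta=X$ the second
complex is a point. So $|X|$ is acyclic by Lemma~\ref{L:dual}.
\end{proof}

\begin{remark*}
For a much more general statement of this kind, on varieties of klt
type, see \cite{Burke}.
\end{remark*}

\begin{lemma}\label{L:isolated}
Let $T\subset\Aff^n$ be any hypersurface, $n\geq 3$, $d=n-1$, and let
$e\geq 1$. Then there are a hypersurface $X\subset\Aff^{n+1}$ with a
single singular point, with dual complex $\Gamma_e$, and a
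$d$-equivalence $\Gamma_e\to|T|^+$ such that the cokernel of the
induced map on $H^d$ has dimension $e$.
\end{lemma}
\begin{proof}
Let $T_1=\{\prod_{c=1}^{e}(u_0\cdots u_{n-1}-c)=0\}\subset\Aff^n$. It
is a disjoint union of $e$ tori of dimension $d$. Lemma~\ref{L:dual},
applied to the coordinate hyperplanes of $\PP^d$, shows that
$H_c^i(|T_1|)$ has dimension $e$ for $i=d$ and vanishes otherwise.
Apply the automorphism $u_i\mapsto u_i+u_0^{\nu^i}$, $1\leq i\leq n-1$,
with large $\nu$. After this the leading form of the equation of $T_1$
is a power of $u_0$. So $T_1=\{F_1=0,\ u_n\neq 0\}\subset\PP^n$ for a
form $F_1(u_0,\dots,u_n)$ of some degree $a_1$ with
$$F_1(u_0,\dots,u_{n-1},0)=u_0^{a_1}\,.$$
Also write $T=\{F_0=0,\ x_0\neq 0\}\subset\PP^n$ for a form
$F_0(x_0,\dots,x_n)$ of some degree $a_0$. After a linear change of
coordinates, $F_0$ does not vanish at $p=(0:\dots:0:1)$.

Now regard $x_0,\dots,x_n$ as coordinates on
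$\Aff^{n+1}\subset\PP^{n+1}$, with origin $o$. Consider the ideals
$\mathfrak{m}=(x_0,\dots,x_n)$ and
$\mathfrak{n}=(x_0,\dots,x_{n-1},x_n^2)$, and let $V$ be the blowup of
$\PP^{n+1}$ along $\mathfrak{m}\mathfrak{n}$. It is obtained by blowing
up $o$ and then the point $p$ of the exceptional divisor. We have
$\mathfrak{m}\cO_V=\cO(-D)$ with $D=D_0+D_1$. Here $D_0$ is the blowup
of $\PP^n$ at $p$, and $D_1=\PP^n$ has homogeneous coordinates given by
the local parameters $u_i=x_i/x_n$, $i<n$, and $u_n=x_n$ at $p$. The
intersection $D_0\cap D_1$ is the hyperplane $u_n=0$ in $D_1$.

For large $a$ the line bundle
$\mathcal{L}=\cO(a)\otimes\mathfrak{m}^{a_0}\mathfrak{n}^{a_1}\cO_V$ is
ample, $\mathcal{L}(-D)$ is globally generated, and the polynomial
$$g=F_0(x_0,\dots,x_n)\,F_1(x_0,\dots,x_{n-1},x_n^2)$$
defines a section of $\mathcal{L}$. Its zero set is
$\{F_0x_0^{a_1}=0\}$ on $D_0\setminus D_1$, and $\{F_1=0\}$ on $D_1$.
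So it contains no stratum of $D$. Let $X'\subset V$ be the hypersurface
given by Lemma~\ref{L:general}. Its image in $\PP^{n+1}$ is smooth
outside $o$ and has multiplicity $a_0+a_1\geq 2$ at $o$. Let $X$ be the
affine part of this image.

The preimage of $o$ in $X'$ is $X'\cap D$, and $|X'|$ is acyclic.
Applying Lemma~\ref{L:dual} to a log resolution of $(X',X'\cap D)$, we
get a map $\Gamma_e\to|X'\cap D|$ which is an isomorphism in
cohomology. Let $\Pi\subset D_0$ be the strict transform of the
hyperplane $x_0=0$. It is smooth and connected, it lies in $X'\cap D$,
and its complement there is the disjoint union of $T$ and $T_1$. Hence
$$\rH^i(\Gamma_e)\simeq H_c^i(|T|)\oplus H_c^i(|T_1|)\,.$$
The composite of $\Gamma_e\to|X'\cap D|$ with the collapsing map to
$|T|^+$ induces the inclusion of the first summand.
\end{proof}

\section{Norm forms}\label{S:norm}
\begin{lemma}\label{L:affine}
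Let $d\geq 2$, and let $\cF'\subset\cF$ be families in a finite group
$G$. Assume that $G$ is generated by the members of $\cF'$ and that
$B_{\cF'}$ is $d$-connected. Then there are a hypersurface
$T\subset\Aff^{d+1}$ and a $d$-equivalence
$$|T|^+\to B_{\cF}/B_{\cF'}\,.$$
\end{lemma}

The proof occupies this section. The map will come from the following
criterion, which holds for all families $\cF'\subset\cF$.

\begin{lemma}\label{L:descent}
Let $P$ be a compact Hausdorff $G$-space with stabilizers in $\cF$.

\textup{(i)} If $P'\subset P$ is a closed invariant subset with
stabilizers in $\cF'$, then there is a $G$-map of pairs
$(P,P')\to(E\cF,E\cF')$.

\textup{(ii)} Let $m\geq 0$, and assume that $P$ is nonempty and
$\rH^i(P/H)=0$ for all $H\in\cF$ and $i<m$. Then, for any $G$-map
$\varphi\colon P\to E\cF$ and any subgroup $L\subset G$, the map
$P/L\to E\cF/L$ is an $m$-equivalence.
\end{lemma}
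\begin{proof}
(i) Every orbit $Gx$ has an invariant open neighborhood with a $G$-map
to $G/G_x$. If $x\notin P'$, take it disjoint from $P'$. An invariant
partition of unity subordinate to a finite subcovering gives a $G$-map
from $P$ to a join of orbits $G/G_x$. It sends $P'$ into the join of
those orbits for which $x\in P'$. This pair of joins maps to
$(E\cF,E\cF')$.

(ii) Choose $r>m$ such that $\varphi(P)$ lies in the $r$-skeleton $E^r$
of $E\cF$, and consider the projections
$$P/L\leftarrow(P\times E^r)/L\to E^r/L\,.$$
The fibers of the first are $E^r/H$, and those of the second are $P/H$,
where $H\in\cF$. The space $E^r/H$ is the $r$-skeleton of a
contractible complex. By the Vietoris--Begle theorem
(\cite[Ch.~6, \S 9]{Spanier}), the first projection is an
$r$-equivalence and the second is an $m$-equivalence. The map
$(\mathrm{id},\varphi)$ gives a section of the first projection, which
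is therefore an isomorphism on $H^i$ for $i<r$. The same is true of the
inclusion $E^r/L\subset E\cF/L$.
\end{proof}

Let us introduce the geometric setting. Choose generators $g_i$ of $G$
with $\langle g_i\rangle\in\cF'$. By the Riemann existence theorem,
there is a connected Galois covering $C\to\PP^1$ with group $G$ and
local monodromies $g_1,g_1^{-1},g_2,g_2^{-1},\dots$. The stabilizers of
the closed points of $C$ belong to $\cF'$. Let $t$ be the coordinate on
$\PP^1$.

Put $S=S_{\cF}$. Taking a suitable primitive element for each orbit, we
get an injective $G$-map $S\to\CC(C)$, $s\mapsto\theta_s$, with all
$\theta_s$ integral over $\CC[t]$. For every sufficiently large $\ell$
we may regard the $\theta_s$ as sections of the pullback of
$\cO_{\PP^1}(\ell)$. The \emph{norm form}
$$N(x,z)=\prod_{s\in S}(x-\theta_sz)$$
has coefficients defined on $\PP^1$. So $N(b,f)$ makes sense on any
$\PP^1$-scheme, if $f$ is a section of a line bundle $\cM$ and $b$ is a
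section of $\cM(\ell)=\cM\otimes\cO_{\PP^1}(\ell)$. Let $\Theta$ be the
curve $N(\theta,1)=0$ in the total space of $\cO_{\PP^1}(\ell)$, where
$\theta$ is the tautological section. It is finite, flat and
generically \'etale over $\PP^1$, and its part over $\Aff^1$ does not
depend on $\ell$. In the same way the family $\cF'$ gives a form $N'$
and a curve $\Theta'$. Fix a finite set $\Sigma\subset\PP^1$,
containing $\infty$, outside which $\Theta$ and $\Theta'$ are \'etale
over $\PP^1$.

\begin{definition}
A \emph{test scheme} is a $\PP^1$-scheme $A$ which is either a point of
$\Sigma$ or a curve $C/H$ for a subgroup $H\subset G$. It is \emph{of
type $\cF$} if it is a point or if $H\in\cF$. A projective $A$-scheme
$Y$ is \emph{$m$-spherical over $A$} if
$$\rH^i(|Y|)=0\quad\text{for }i<m+\dim A\,.$$
\end{definition}

We use the convention $\rH^{-1}(\varnothing)\neq 0$. So the condition
is vacuous if $m+\dim A<0$, and means $Y\neq\varnothing$ if
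$m+\dim A=0$. The number $m$ will be the expected relative dimension of
$Y$. Morphisms from test schemes are taken over $\PP^1$, and a
subscript denotes base change. A test scheme of type $\cF$ has a
morphism to $\Theta$. Any test scheme mapping to one of type $\cF$ is
again of type $\cF$. For a projective $\PP^1$-scheme $Y$ we have
$|Y_C|/H=|Y_{C/H}|$.

\begin{lemma}\label{L:norm}
Let $A$ be a test scheme of type $\cF$, $Y$ a projective $A$-scheme,
$f\in H^0(Y,\cM)$ and $b\in H^0(Y,\cM(\ell))$. Assume that, for every
test scheme $A'\to\Theta_A$, the subschemes $\{b=\theta f\}$ and
$\{b=f=0\}$ of $Y_{A'}$ are respectively $m$-spherical and
$(m-1)$-spherical over $A'$. Then $R=\{N(b,f)=0\}$ is $m$-spherical
over $A$.
\end{lemma}
\begin{proof}
For a $\Theta_A$-scheme $U$, let $Q(U)$ be the Berkovich space of
$\{b=\theta f,\ f\neq 0\}\subset Y_U$. By the hypothesis and the exact
sequence of a pair,
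\begin{equation}\label{E:open}
H_c^i(Q(A'))=0\quad\text{for }i<m+\dim A'
\end{equation}
and every test scheme $A'\to\Theta_A$.

Choose a section $\sigma\colon A\to\Theta_A$. The closed subscheme
$R_\sigma=\{b=(\sigma^*\theta)f\}$ of $R$ is $m$-spherical over $A$
and contains the set $R\cap\{f=0\}$. The function $\theta=b/f$
identifies $|R\setminus R_\sigma|$ with $Q(U)$, where
$U=\Theta_A\setminus\sigma(A)$. So it is enough to prove that
$H_c^i(Q(U))=0$ for $i<m+\dim A$. If $A$ is a point, then $U$ is finite
and this follows from \eqref{E:open}.

Let $A=C/H$ and $i\leq m$. The curve $\Theta_A$ is reduced, it is
smooth away from the fibers over $\Sigma$, and the components of its
normalization are the test curves $C/(H\cap G_s)$. Let $U_1$ be the
finite set of points of $U$ over $\Sigma$, and put
$U_0=U\setminus U_1$. Let $\widetilde U$ be the normalization of $U$,
and let $\widetilde U_1$ be the preimage of $U_1$. Both $U_0$ and
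$\widetilde U$ are obtained from a disjoint union of test curves by
deleting points over $\Sigma$. By \eqref{E:open}, the group $H_c^i$
vanishes over these curves, and $H_c^{i-1}$ vanishes over the deleted
points. Hence
$$H_c^i(Q(U_0))=H_c^i(Q(\widetilde U))=0\,.$$
The first vanishing shows that $H_c^i(Q(U))\to H_c^i(Q(U_1))$ is
injective. The map $H_c^i(Q(U_1))\to H_c^i(Q(\widetilde U_1))$ is
injective because $\widetilde U_1\to U_1$ has a section. The composite
factors through $H_c^i(Q(\widetilde U))=0$, so $H_c^i(Q(U))=0$.
\end{proof}

Next we iterate the norm form. Let $W=\PP^1\times\PP^d$ and $k=d+1$.
Start with a section $b_0$ of an ample line bundle on $W$ and put
$$f_0=b_0\,,\qquad f_j=N(b_j,f_{j-1})\quad(1\leq j\leq k)\,,\qquad
f=f_k\,.$$
Here $b_j$ is a section of $\cM(\ell)$ if $f_{j-1}$ is a section of
$\cM$. All these line bundles are very ample. For a test scheme $A$, a
morphism $A\to\Theta$ and an index $1\leq j\leq k$, we call
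$$V=\{b_k=\dots=b_{j+1}=0,\ b_j=\theta f_{j-1}\}\subset W_A$$
a \emph{piece} of $f$ over $A$, of codimension $c=k-j+1$. There are
only finitely many pieces. The base change of a piece to another test
scheme is a piece.

\begin{lemma}\label{L:iterate}
Let $A$ be a test scheme of type $\cF$, $Y\subset W_A$ a closed
subscheme, and $m\leq d$. Assume that $Y_{A'}\cap V$ is
$(m-c)$-spherical over $A'$ for every test scheme $A'\to A$ and every
piece $V$ of $f$ over $A'$ of codimension $c$. Then $Y\cap\{f=0\}$ is
$(m-1)$-spherical over $A$.
\end{lemma}
\begin{proof}
We show by induction on $j$ that
$$Y_{A'}\cap\{b_k=\dots=b_{j+1}=f_j=0\}$$
is $(m-k+j-1)$-spherical over $A'$ for all test schemes $A'\to A$. For
$j=0$ this is vacuous, since $m-k-1\leq-2$. For the inductive step,
apply Lemma~\ref{L:norm} to the sections $b_j$ and $f_{j-1}$ on
$Y_{A'}\cap\{b_k=\dots=b_{j+1}=0\}$. Its two hypotheses are the
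assumption on pieces and the statement for $j-1$. The case $j=k$ is the
lemma.
\end{proof}

Lemmas~\ref{L:norm} and \ref{L:iterate} also hold for $\cF'$, $N'$ and
$\Theta'$.

\begin{proof}[Proof of Lemma~\ref{L:affine}]
Let $y$ be a homogeneous coordinate on $\PP^d$, and put
$D=\{y=0\}\subset W$. Construct $f$ from $N$ and $b_0,\dots,b_k$ as
above, and construct $f'$ in the same way from $N'$ and sections
$b'_0,\dots,b'_k$. Take the bidegree of $b'_0$ so large that the
bidegree of $f'$ exceeds that of $f$ by $(\ell_1,a)$, where
$\ell_1\geq\ell$ and $a\geq 1$.

Choose first the $b_j$ and then the $b'_j$ general. Let $A$ be any test
scheme, let $V$ be $W_A$ or a piece of $f$ over $A$, and let $V'$ be a
piece of $f'$ over $A$. Then the following conditions hold.
\begin{itemize}
\item[(a)] The sections $b_0,\dots,b_k$ have no common zero, and
neither have $b'_0,\dots,b'_k$.
\item[(b)] Any subset of the equations of $V$, $V'$ and $D_A$ defines a
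smooth subscheme of $W_A$ of the expected codimension.
\item[(c)] The section $f'$ does not vanish identically on any
component of $V\cap D_A$.
\end{itemize}
Condition (a) holds because $k+1>\dim W$. For (b), note that $f_{j-1}$
depends only on $b_0,\dots,b_{j-1}$. With these fixed, the equations of
a piece prescribe the values of $b_j,\dots,b_k$, which vary
independently in linear systems without base points. So the incidence
variety is an affine bundle over the smooth variety $W_A$ or $D_A$, and
generic smoothness applies. Condition (c) holds because $V$ does not
depend on the $b'_j$, and $f'$ is a monic polynomial in $b'_k$.

The schemes in (b) are cut out of $W_A$ or $D_A$ by successive ample
divisors. Hence they are nonempty if their expected dimension is
nonnegative, and connected if it is positive. So each of them is
$m$-spherical over $A$, where $m$ is its expected relative dimension.

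Finally, let $q$ be a general section such that $yq$ has the same
bidegree as $f'$. Put
$$b=f'+yq\,,\qquad\overline T=\{N(b,y^af)=0\}\subset W\,,$$
where in this last norm form $\ell_1$ is used in place of $\ell$. We
also put
$$T'=D\cap\{f'=0\}\,,\qquad T''=T'\cap\{f=0\}\,.$$
Then $\overline T\cap D=T'$ as sets. So $\overline T$ is an ample
divisor not containing $D$, and its intersection $T$ with
$\Aff^{d+1}=W\setminus(D\cup W_\infty)$ is a hypersurface. We show in
five steps that $T$ has the required property.

\emph{Step 1. The stabilizers in $|T'_C|$ belong to $\cF'$, and those
in $|\overline T_C|$ belong to $\cF$.}

The stabilizer of a point fixes its support $\xi\in C\times\PP^d$. If
$\xi$ lies over a closed point of $C$, the stabilizer is in $\cF'$. Let
$\xi$ lie over the generic point, where the $\theta_s$ are distinct.
Suppose that $f(\xi)=0$. If all the $f_j$ vanished at $\xi$, so would
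all the $b_j$, contrary to (a). Hence $f_j(\xi)=0$ and
$f_{j-1}(\xi)\neq 0$ for some $j$. Then $b_j=\theta_sf_{j-1}$ at $\xi$
for exactly one $s\in S$. The stabilizer fixes this $s$, so it is in
$\cF$. In the same way, it is in $\cF'$ if $f'(\xi)=0$. At the
remaining points of $\overline T_C$ we have $y^af\neq 0$. There
$b=\theta_sy^af$ for exactly one $s$, and the stabilizer is again in
$\cF$.

\emph{Step 2. If $A$ is of type $\cF'$, then $T'_A$ is
$(d-2)$-spherical and $T''_A$ is $(d-3)$-spherical over $A$.}

Let $V$ be a piece of $f$ over $A$ of codimension $c$, or let $V=W_A$
and $c=0$. By (b), Lemma~\ref{L:iterate} for $f'$ applies to
$Y=V\cap D_A$ with $m=d-1-c$. So $T'_A\cap V$ is $(d-2-c)$-spherical
over $A$. The case $c=0$ is the first assertion. The other cases, taken
for all test schemes of type $\cF'$, are the hypotheses of
Lemma~\ref{L:iterate} for $f$, with $Y=T'_A$ and $m=d-2$. This gives
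the second assertion.

\emph{Step 3. For every test scheme $A$ we have
$H^i(|T'_A|,|T''_A|)=0$ for $i<d-2+\dim A$.}

If $A$ is a point, this follows from Step~2. Let $A=C/L$. By Step~1 and
Lemma~\ref{L:descent}(i), there is a $G$-map $|T'_C|\to E\cF'$. By
Step~2 and Lemma~\ref{L:descent}(ii) for the family $\cF'$, the induced
map $|T'_A|\to E\cF'/L$ is a $(d-1)$-equivalence, and its restriction
to $|T''_A|$ is a $(d-2)$-equivalence. Hence the inclusion
$|T''_A|\subset|T'_A|$ is a $(d-2)$-equivalence, as required.

\emph{Step 4. If $A$ is of type $\cF$, then $\overline T_A$ is
$(d-1)$-spherical over $A$.}

Let $V$ be a piece of $f$ of codimension $c$ over any test scheme. By
(b), (c) and Lemma~\ref{L:general}, the scheme $V\cap\{f'+yq=0\}$ is
$(d-1-c)$-spherical over this test scheme; there is nothing to prove if
$\dim V\leq 0$. By Lemma~\ref{L:iterate}, $\{b=f=0\}_A$ is
$(d-2)$-spherical over $A$. Its complement in $\{b=y^af=0\}_A$ is
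$T'_A\setminus T''_A$. So, by Step~3, the scheme $\{b=y^af=0\}_A$ is
$(d-2)$-spherical over $A$ too. This holds for all $A$ of type $\cF$.

Now let $\Theta$ be the curve defined with $\ell_1$. For a test scheme
$A'\to\Theta_A$, consider
$$\{b=\theta y^af\}=\{(f'-\theta y^af)+yq=0\}\subset W_{A'}\,.$$
Its Berkovich space is acyclic by (c) and Lemma~\ref{L:general}. We
have applied Lemma~\ref{L:general} finitely many times, to data chosen
before $q$, so a single general $q$ serves for all of them. The
assertion follows from Lemma~\ref{L:norm}.

\emph{Step 5. The map.} Put
$\partial=\overline T\setminus T=T'\cup\overline T_\infty$. By Step~1
and its proof, the stabilizers in $|\partial_C|$ belong to $\cF'$.
Lemma~\ref{L:descent}(i) gives a $G$-map of pairs, and on orbit spaces
we get a map
$$(|\overline T|,|\partial|)\to(B_{\cF},B_{\cF'})\,.$$
It induces a map
$\psi\colon|T|^+=|\overline T|/|\partial|\to B_{\cF}/B_{\cF'}$. By
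Step~4 and Lemma~\ref{L:descent}(ii), $|\overline T|\to B_{\cF}$ is a
$d$-equivalence.

As in Step~3, $|T'|\to B_{\cF'}$ is a $(d-1)$-equivalence, so
$\rH^i(|T'|)=0$ for $i<d-1$. By Steps~2 and 4 for the point
$A=\infty$,
$$H^i(|\partial|,|T'|)=H^i(|\overline T_\infty|,|T'_\infty|)=0
\quad\text{for }i<d-1\,.$$
Hence $\rH^i(|\partial|)=0$ for $i<d-1$. It follows that the second
arrow in
$$\rH^i(B_{\cF}/B_{\cF'})\overset{\psi^*}{\longrightarrow}
\rH^i(|T|^+)\longrightarrow\rH^i(|\overline T|)$$
is injective for $i<d$. Since $B_{\cF'}$ is $d$-connected, the group on
the left is $\rH^i(B_{\cF})$ for $i\leq d$. So the composite is
bijective for $i<d$ and injective for $i=d$. Therefore $\psi^*$ has the
same properties.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Corollaries}
Below the top dimension the answer is complete.
\begin{corollary}\label{C:types}
Let $n\geq 3$, and let $B$ be a connected CW-complex with $\pi_i(B)=0$
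for $i\geq n-1$. Then $B$ is the $(n-2)$-type of the dual complex of an
isolated hypersurface singularity of dimension $n$ if and only if $B$
is simply connected and its homotopy groups are finite.
\end{corollary}
\begin{proof}
The conditions are necessary by Serre's theorem, since the dual complex
is $n$-admissible. If they hold, then $B$ has a model with finite
skeleta. Its $(n-1)$-skeleton $K$ is $n$-admissible, and
$K\vee\bigvee_rS^{n-1}$ has $(n-2)$-type $B$ for every $r$.
\end{proof}

For instance, $\pi_2,\dots,\pi_{n-2}$ of the dual complex can be
arbitrary finite abelian groups, with arbitrary Postnikov invariants.
Taking $B=K(\ZZ/p,2)$ and $n\geq 4$, we get a class
$u\in H^2(\Gamma(Z),\ZZ/p)$ with $u^j\neq 0$ whenever $2j\leq n-1$. So
for $n\geq 5$ the dual complex need not even have the homotopy type of
a suspension.

\begin{corollary}\label{C:finite}
Let $n\geq 3$. Among the homotopy types of $n$-admissible complexes
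with a given $(n-2)$-type, all but finitely many are dual complexes of
isolated hypersurface singularities of dimension $n$.
\end{corollary}
\begin{proof}
Put $d=n-1$, and fix one $n$-admissible complex $K$ with the given
$(d-1)$-type. By Lemma~\ref{L:stable}, any other one with sufficiently
large $b_d$ is homotopy equivalent to $K\vee\bigvee_rS^d$ with large
$r$. It is a dual complex by Theorem~\ref{T:main}.

The remaining complexes have the same homology as $K$ in degrees $<d$,
and their group $H_d$ is free of bounded rank. By the homology
decomposition (\cite[Theorem~4H.3]{Hatcher}), such a complex is built
from the Moore space $M(H_2,2)$ by successively attaching cones on the
Moore spaces $M(H_{i+1},i)$, $2\leq i<d$. Each cone is attached to a
finite simply connected $\QQ$-acyclic complex. The homotopy groups of
the latter are finite, so there are only finitely many homotopy classes
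of attaching maps.
\end{proof}

\end{document}
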